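\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\orb}[1]{#1^{\langle\varphi\rangle}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Coprime automorphisms with nilpotent orbits]{Coprime automorphisms of profinite groups\\ with nilpotent orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act coprimely on a profinite group $G$ so that each orbit of each cyclic subgroup of $A$ generates a nilpotent subgroup. Khukhro and Shumyatsky showed that $[G,A]$ is pronilpotent, and that $G$ is locally nilpotent whenever $C_G(A)$ is locally nilpotent and $A$ is soluble. A short proof is given, which uses neither the classification of finite simple groups nor $p$-adic analytic groups. It also shows that the solubility assumption is unnecessary.
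\end{abstract}

\maketitle

\section{Introduction}

An action of a finite group $A$ on a profinite group $G$ by continuous automorphisms is \emph{coprime} if $|A|$ is coprime to the index of every open subgroup of $G$. For such actions, information on the fixed-point subgroup $C_G(A)$ often leads to nilpotency properties of $G$. The classical case is where $|A|$ is a prime and $C_G(A)=1$; here $G$ is nilpotent by the theorems of Thompson \cite{tho} and Higman \cite{hig}. More recently, local nilpotency of $G$ was derived from Engel conditions on fixed points in \cite{aks,ma-sh}.

This paper concerns the following condition, studied by Khukhro and Shumyatsky~\cite{ks}:
\begin{equation}\label{e-hyp}
\text{the subgroup }\langle \orb{x}\rangle\text{ is nilpotent for all }x\in G\text{ and }\f\in A.
\end{equation}
Here $\orb{x}$ is the orbit of $x$ under $\langle\f\rangle$. We give a short proof of their main theorem, in a somewhat stronger form.

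\begin{theorem}\label{t-main}
Let a finite group $A$ act coprimely on a profinite group $G$, and assume that \eqref{e-hyp} holds.
\begin{itemize}
\item[\rm (a)] The subgroup $[G,A]$ is pronilpotent.
\item[\rm (b)] If $C_G(A)$ is locally nilpotent, then so is $G$.
\end{itemize}
\end{theorem}

In \cite[Theorem~1.1]{ks} part (b) carries the further assumption that $A$ is soluble. The proof there handles finite groups by analysing a minimal counterexample with the aid of the classification of finite simple groups. Local nilpotency is then reached in two stages, as in \cite{aks,ma-sh}. First, each Sylow subgroup of a finitely generated $G$ is shown to be nilpotent, by means of the Zassenhaus filtration, $p$-adic analytic groups, and Engel elements of linear groups. Then the nilpotency classes are bounded for large primes by a second, quantitative, Lie ring argument, which relies on the results of \cite{bu-me,sh-si}.

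We replace the analysis of finite groups by a count. Taking primary components maps the set of commutators $[x,\f]$, $x\in G$, injectively into the Cartesian product of the corresponding sets for Sylow subgroups. The two sides have the same size, so the map is onto, and this forces commutators of coprime orders to commute. (That such commutativity characterizes the nilpotency of $[G,\f]$ was proved in \cite{ags} using the classification; we do not need that result.)

We replace the two stages of part (b) by a single one. In the Lie ring of the lower central series of $G$ we take the subring $M$ generated by the images of the group generators. If $G$ is not nilpotent, then $M/pM$ is not nilpotent for some prime $p$ not dividing $|A|$. This remains true when all Sylow subgroups are nilpotent but their classes are unbounded, so no estimates are required. The only deep results we use are Zelmanov's theorem \cite{zel} and the Bahturin--Zaicev--Linchenko theorem \cite{ba-za,lin}. Both are also used in \cite{ks}, and here each is applied once, to $M/pM$.

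Several ideas come from earlier work. Lemma~\ref{l-key} was proved for pronilpotent groups in \cite[Lemmas~2.9 and~4.2]{ks}; its validity for all profinite groups is what makes the count possible. Proposition~\ref{p-adn} is a shortened form of the ad-nilpotency argument of \cite[\S\,4]{ks}, and its use of eigenvectors and of $p$-th powers of derivations is found already in \cite{aks}. Proposition~\ref{p-pi} adapts the linearization of coset identities due to Wilson and Zelmanov \cite{wi-ze}, using the classical device of deleting variables (see \cite[Ch.~3]{neu}). We prove all three statements in full.

\section{Preliminaries}

\subsection*{\bf Lie rings and algebras}
In groups and in Lie rings, commutators are left-normed, and $[x,{}_ny]$ stands for $[x,y,\dots,y]$ with $n$ entries $y$. We write $\ad y$ for the map $x\mapsto[x,y]$ on a Lie algebra, and call $y$ \emph{ad-nilpotent} if this map is nilpotent. We say that $y$ is \emph{locally nilpotent on} a subspace $W$ if each element of $W$ is annihilated by some power of $\ad y$. The Leibniz formula
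$$
[[a,b],{}_ny]=\sum_{i=0}^n\binom ni\big[[a,{}_iy],\,[b,{}_{n-i}y]\big]
$$
has two consequences. If $y$ is locally nilpotent on $W$, then it is locally nilpotent on the subalgebra generated by $W$. In characteristic $p$, every power $(\ad y)^{p^k}$ is a derivation.

The first result we quote is due to Zelmanov \cite[Theorem~1.1]{zel}. The generators themselves count as commutators of weight $1$.

\begin{theorem}\label{t-z}
A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set all commutators in which are ad-nilpotent.
\end{theorem}

The second is due to Bahturin and Zaicev \cite{ba-za} for soluble $A$, and to Linchenko \cite{lin} in general.

\begin{theorem}\label{t-bz}
Let a finite group $A$ act by automorphisms on a Lie algebra $K$ over a field in which $|A|\ne0$. If the fixed-point subalgebra $C_K(A)$ satisfies a polynomial identity, then so does $K$.
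\end{theorem}

\subsection*{\bf Profinite groups and their automorphisms}
Subgroups of profinite groups are taken to be closed, and generation is topological. Actions need not be faithful. We write $[g,\f]=g^{-1}g^\f$. Coprimeness and condition \eqref{e-hyp} pass to $A$-invariant subgroups and quotients of $G$, as well as to subgroups of $A$. We need the following standard facts.

\begin{lemma}\label{l-cop}
Let a finite group $A$ act coprimely on a profinite group $G$, and let $C=C_G(A)$.
\begin{itemize}
\item[\rm (a)] If $U$ is an $A$-invariant pronilpotent subgroup, then every $A$-invariant coset $gU$ meets $C$.
\item[\rm (b)] If $G$ is finite and $A$ is cyclic, then for each prime $p$ there is an $A$-invariant Sylow $p$-subgroup $P$ of $G$. Moreover, $P\cap C$ is a Sylow $p$-subgroup of $C$, and every $A$-invariant $p$-subgroup lies in $P^c$ for some $c\in C$.
\end{itemize}
\end{lemma}

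\begin{proof}
For finite groups see \cite[\S\,3E]{isa}. In the profinite case of (a), for each $A$-invariant open normal subgroup $N$ the elements of $gU$ that are fixed by $A$ modulo $N$ form a nonempty closed set. By compactness these sets have a common element.
\end{proof}

\begin{lemma}\label{l-key}
Under the hypotheses of Theorem~\ref{t-main}, the subgroup $\langle c,\orb{[g,\f]}\rangle$ is nilpotent for all $\f\in A$, $g\in G$, and $c\in C_G(\f)$.
\end{lemma}

\begin{proof}
Put $u=[g,\f]$ and $U=\langle\orb{u}\rangle$; this subgroup is nilpotent by \eqref{e-hyp}. The coset $gU$ is $\f$-invariant, because $g^\f=gu$. By Lemma~\ref{l-cop}(a) we have $g\in C_G(\f)h$ for some $h\in U$, and then $[h,\f]=u$. The nilpotent $\f$-invariant subgroup $\langle\orb{(ch)}\rangle$ contains $[ch,\f]=u$. Hence it contains $U$, in particular $h$, and therefore also $c$.
\end{proof}

\section{Pronilpotency}

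Part (a) of Theorem~\ref{t-main} and the first step of part (b) both follow from one statement about finite groups.

\begin{theorem}\label{t-fin}
Let a finite group $A$ act coprimely on a finite group $G$, and assume that \eqref{e-hyp} holds. Then $[G,A]$ is nilpotent, and for each prime $p$ its Sylow $p$-subgroup is centralized by all $p'$-elements of $C_G(A)$.
\end{theorem}

\begin{proof}
The subgroup $[G,A]$ is the product of the normal subgroups $[G,\f]$, $\f\in A$, and $C_G(A)\leq C_G(\f)$. So we may assume that $A=\langle\f\rangle$. Put $C=C_G(\f)$, and for a subgroup $H$ put
$$
I(H)=\{[x,\f]\mid x\in H\}.
$$
For each prime $p$ dividing $|G|$ choose a $\f$-invariant Sylow $p$-subgroup $P_p$. Since $[x,\f]=[y,\f]$ exactly when $Cx=Cy$, we have $|I(H)|=|H:H\cap C|$. Lemma~\ref{l-cop}(b) therefore gives
\begin{equation}\label{e-count}
|I(G)|=|G:C|=\prod_p|I(P_p)|.
\end{equation}

The set $I(P_p)$ consists of $p$-elements, so by Lemma~\ref{l-key} it is centralized by every $p'$-element of $C$. It is also normalized by $P_p\cap C$. As $C$ is generated by its $p'$-elements and its Sylow $p$-subgroup $P_p\cap C$, we obtain $I(P_p^c)=I(P_p)^c=I(P_p)$ for all $c\in C$. By Lemma~\ref{l-cop}(b) it follows that
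\begin{equation}\label{e-incl}
I(Q)\subseteq I(P_p)\qquad\text{for every $\f$-invariant $p$-subgroup $Q$.}
\end{equation}

Write $x_p$ for the $p$-part of an element $x\in G$. The nilpotent group $\langle\orb{x}\rangle$ is the direct product of its Sylow subgroups, which are $\f$-invariant. Hence $[x,\f]_p=[x_p,\f]$, and this element lies in $I(P_p)$ by \eqref{e-incl}. Thus $u\mapsto(u_p)_p$ maps $I(G)$ into the Cartesian product $\prod_pI(P_p)$. This map is injective, so it is bijective by \eqref{e-count}.

Consequently, for primes $p\ne r$ any two elements of $I(P_p)$ and $I(P_r)$ are the $p$-part and the $r$-part of one element, and so they commute. Therefore $[G,\f]=\langle I(G)\rangle$ is the direct product of the $p$-groups $\langle I(P_p)\rangle$. We have already seen that $\langle I(P_p)\rangle$ is centralized by the $p'$-elements of $C$.
\end{proof}

\begin{corollary}\label{c-pron}
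Under the hypotheses of Theorem~\ref{t-main}, the subgroup $[G,A]$ is pronilpotent. If $C_G(A)$ is locally nilpotent, then $G$ is pronilpotent.
\end{corollary}

\begin{proof}
For the first assertion apply Theorem~\ref{t-fin} to the quotients $\bar G$ of $G$ by $A$-invariant open normal subgroups. Now $G=C_G(A)[G,A]$ by Lemma~\ref{l-cop}(a). If $C_G(A)$ is locally nilpotent, then $\bar G=DN$, where $D\leq C_{\bar G}(A)$ is nilpotent and $N=[\bar G,A]$. Let $D_p$ and $N_p$ be the Sylow $p$-subgroups of $D$ and $N$. The $p$-groups $D_pN_p$ generate $\bar G$, and by Theorem~\ref{t-fin} they commute for distinct primes. So $\bar G$ is nilpotent.
\end{proof}

\section{Ad-nilpotency in the associated Lie algebra}\label{s-adn}

In this section and in Proposition~\ref{p-pi} we assume the hypotheses of Theorem~\ref{t-main}(b), so that $G$ is pronilpotent by Corollary~\ref{c-pron}. We also assume that
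\begin{equation}\label{e-red}
\begin{gathered}
\text{$A$ is generated by its elements of prime order, and}\\
\text{$G$ is generated by a finite $A$-invariant set $X$.}
\end{gathered}
\end{equation}

Let $G=G_1\geq G_2\geq\cdots$ be the (closed) lower central series. Group commutation induces the structure of a graded Lie ring on $\bigoplus_iG_i/G_{i+1}$. Let $M=\bigoplus_iM_i$ be the abstract subring generated by the image of $X$ in $G_1/G_2$. It is $A$-invariant, each $M_i$ is a finitely generated abelian group dense in $G_i/G_{i+1}$, and $M_{i+1}=[M_i,M_1]$.

Fix any prime $p$ not dividing $|A|$, and put
$$
K=M/pM=\bigoplus_{i\geq1}K_i,\qquad K_i=M_i/pM_i.
$$
This is a Lie algebra over $\F_p$ generated by the image of $X$ in $K_1$. Elements of the $K_i$ are called \emph{homogeneous}. For $\f\in A$ we have a decomposition into graded subspaces $K=C_K(\f)\oplus[K,\f]$, where $[K,\f]=\{x^\f-x\mid x\in K\}$.

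We say that $g\in G_i$ \emph{represents} $x\in K_i$ if $gG_{i+1}$ lies in $M_i$ and has image $x$. A commutator of representatives represents the corresponding Lie commutator. Hence homogeneous elements generate a nilpotent subalgebra whenever they have representatives generating a nilpotent subgroup.

\begin{lemma}\label{l-lift}
Let $B\leq A$ and $\f\in A$.
\begin{itemize}
\item[\rm (a)] Every homogeneous element of $C_K(B)$ has a representative in $C_G(B)$.
\item[\rm (b)] If $y\in K$ is homogeneous, then the subalgebra $\langle\orb{y}\rangle$ is nilpotent.
\item[\rm (c)] If $c\in C_K(\f)$ and $v\in[K,\f]$ are homogeneous, then the subalgebra $\langle c,\orb{v}\rangle$ is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lift the given element to $z\in M_i$, and choose an integer $k$ with $k|B|\equiv1\pmod p$. Then $k\sum_{\beta\in B}z^\beta$ is another lift, and it is a $B$-invariant coset of $G_{i+1}$. Apply Lemma~\ref{l-cop}(a).

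(b) This follows from \eqref{e-hyp}.

(c) Write $v=x^\f-x$ with $x$ homogeneous. If $g$ represents $x$, then $[g,\f]$ represents $v$. Apply part (a) and Lemma~\ref{l-key}.
\end{proof}

\begin{proposition}\label{p-adn}
Every homogeneous element $y\in K$ is ad-nilpotent.
\end{proposition}

\begin{proof}
Let $\f\in A$ have prime order, and let $T_\f$ be the subalgebra generated by $[K,\f]$. It is an ideal, since $[K,\f]$ is normalized by $C_K(\f)$. We first show that $y$ is locally nilpotent on $T_\f$.

Let a tilde denote extension of scalars to the algebraic closure of $\F_p$. By Lemma~\ref{l-lift}(b), the graded $\f$-invariant subalgebra $Y=\langle\orb{y}\rangle$ is finite-dimensional. Since $Y=C_Y(\f)\oplus[Y,\f]$, the algebra $\tilde Y$ has a basis $z_1,\dots,z_s$ in which every element $z$ is of one of two kinds:
\begin{itemize}
\item[(i)] a homogeneous element of $C_Y(\f)$;
\item[(ii)] an eigenvector of $\f$ with eigenvalue $\ne1$ lying in the span of $\orb{v}$ for some homogeneous $v\in[Y,\f]$.
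\end{itemize}
An element of kind (i) is locally nilpotent on $[K,\f]$ by Lemma~\ref{l-lift}(c), and hence on $\tilde T_\f$. An element $z$ of kind (ii) is locally nilpotent on all of $\tilde K$. Indeed, $\tilde K$ is spanned by eigenvectors $x$ of $\f$. Since $\f$ has prime order, the eigenvalue of $x$ is a power of that of $z$, so $[x,{}_kz]$ is fixed by $\f$ for some $k$. It is then a linear combination of homogeneous elements of $C_K(\f)$, each of which is annihilated by a power of $\ad z$ by Lemma~\ref{l-lift}(c).

Let $t\in T_\f$. By the Poincar\'e--Birkhoff--Witt theorem, the $\tilde Y$-submodule generated by $t$ is spanned by the commutators
$$
[t,{}_{k_1}z_1,\dots,{}_{k_s}z_s],\qquad k_1,\dots,k_s\geq0.
$$
Only finitely many of them are nonzero, because each $z_j$ is locally nilpotent on the ideal $\tilde T_\f$. So this submodule is finite-dimensional. It contains all the elements $[t,{}_ky]\in\bigoplus_{i>k}K_i$, which must therefore vanish for large $k$, as claimed.

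It follows that $y$ is locally nilpotent on the ideal $T=\sum T_\f$, where $\f$ runs over the elements of prime order in $A$. By \eqref{e-red}, the group $A$ acts trivially on $K/T$. Averaging over $A$, we see that $y$ and any other homogeneous element $x$ are congruent modulo $T$ to homogeneous elements of $C_K(A)$. These two elements generate a nilpotent subalgebra, by Lemma~\ref{l-lift}(a) and the local nilpotency of $C_G(A)$. Hence $[x,{}_ky]\in T$ for some $k$, and so $y$ is locally nilpotent on $K$.

For large $k$ the derivation $(\ad y)^{p^k}$ now annihilates the finitely many generators of $K$, and so it is zero.
\end{proof}

\section{Local nilpotency}

We keep the assumptions and notation of \S\,\ref{s-adn} and verify the other hypothesis of Theorem~\ref{t-z}.

\begin{proposition}\label{p-pi}
The Lie algebra $K$ satisfies a polynomial identity.
\end{proposition}

\begin{proof}
Put $C=C_G(A)$. The closed sets $\{(x,y)\in C\times C\mid[x,{}_ny]=1\}$, $n\geq1$, cover $C\times C$, so one of them has an interior point $(a,b)$ by the Baire category theorem. Since $G$ is pronilpotent, every open normal subgroup contains some $G_m$. Thus for some $m$ and $n$,
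\begin{equation}\label{e-coset}
[ax,{}_n\,by]=1\qquad\text{for all }x,y\in C\cap G_m.
\end{equation}
We claim that any homogeneous elements $u_0,\dots,u_n\in C_K(A)$ of degrees $d_0,\dots,d_n\geq m$ satisfy
\begin{equation}\label{e-lin}
\sum_{\sigma\in S_n}[u_0,u_{\sigma(1)},\dots,u_{\sigma(n)}]=0.
\end{equation}

By Lemma~\ref{l-lift}(a), each $u_i$ is represented by some $c_i\in C\cap G_{d_i}$. Put $d=d_0+\dots+d_n$, and let $F$ be the abstract free nilpotent group of class $d$ on $\alpha,\beta,x_0,\dots,x_n$. Let $\theta\colon F\to G/G_{d+1}$ send these generators to the images of $a,b,c_0,\dots,c_n$. Then \eqref{e-lin} will follow from $\theta(e)=1$, where
$$
e=\prod_{\sigma\in S_n}[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]
$$
(the product being taken in any fixed order).

Let $\delta_i$ be the endomorphism of $F$ that sends $x_i$ to $1$ and fixes the other generators. Define
$$
w_0=[\alpha x_0,{}_n\,\beta x_1\cdots x_n],\qquad w_{i+1}=w_i\,\delta_i(w_i)^{-1}\quad(0\leq i\leq n).
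$$
The element $w=w_{n+1}$ has three properties.
\begin{itemize}
\item[(1)] $\theta(w)=1$. Indeed, $w$ is a product of images of $w_0^{\pm1}$ under composites of the $\delta_i$, and $\theta$ kills all these images by \eqref{e-coset}.
\item[(2)] $\delta_i(w)=1$ for all $i$, because the $\delta_i$ are commuting idempotents.
\item[(3)] $w\equiv e$ modulo $\gamma_{n+2}(F)$. Indeed, modulo this subgroup $w_0$ expands multilinearly into a product of commutators of weight $n+1$ in the generators, and passing from $w_i$ to $w_{i+1}$ removes the factors not involving $x_i$.
\end{itemize}
Hence $r=e^{-1}w$ lies in $\gamma_{n+2}(F)$ and is killed by every $\delta_i$. By Hall's basis theorem \cite[Theorem~11.2.4]{hal}, the element $r$ is uniquely an ordered product of powers of basic commutators of weight at most $d$, and only those of weight at least $n+2$ occur. The map $\delta_i$ deletes the factors involving $x_i$ and fixes the rest. By uniqueness, every commutator that occurs involves all of $x_0,\dots,x_n$. It also has at least one further entry, so its value in $G$ lies in $G_{d+1}$. Thus $\theta(r)=1$, whence $\theta(e)=1$. This proves \eqref{e-lin}.

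Now replace each $u_i$ in \eqref{e-lin} by a commutator $[y_{i1},\dots,y_{im}]$ in new variables. The resulting multilinear polynomial vanishes on homogeneous elements of $C_K(A)$, and hence on $C_K(A)$. It is nonzero over $\F_p$, since in its associative expansion the monomial $y_{01}\cdots y_{0m}\cdots y_{n1}\cdots y_{nm}$ has coefficient $1$. Theorem~\ref{t-bz} completes the proof.
\end{proof}

It remains to justify the assumptions \eqref{e-red} and to choose the prime $p$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Part (a) is contained in Corollary~\ref{c-pron}. We prove part (b) by induction on $|A|$; the case $A=1$ is trivial. Let $B\ne1$ be the normal subgroup of $A$ generated by the elements of prime order. Suppose that $B\ne A$. The action of $A/B$ on $C_G(B)$ satisfies \eqref{e-hyp} and has fixed-point subgroup $C_G(A)$, so $C_G(B)$ is locally nilpotent by induction. Then $G$ is locally nilpotent by induction applied to $B$.

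So let $B=A$. Every finite subset of $G$ lies in a finite $A$-invariant set $X$, and it suffices to show that $\langle X\rangle$ is nilpotent. We may therefore assume \eqref{e-red}. By Propositions~\ref{p-adn} and~\ref{p-pi} and Theorem~\ref{t-z}, the Lie algebra $M/pM$ is nilpotent for every prime $p$ not dividing $|A|$.

Suppose that $G$ is not nilpotent. Being pronilpotent, it then has $G_i\ne G_{i+1}$ for all $i$, so $M_i\ne0$ for all $i$. Let $\pi_i$ be the set of primes $p$ not dividing $|A|$ such that $M_i\ne pM_i$. Since $M_{i+1}=[M_i,M_1]$, we have $\pi_1\supseteq\pi_2\supseteq\cdots$. If the finitely generated abelian group $M_i$ is infinite, then $\pi_i$ consists of all primes not dividing $|A|$. If $M_i$ is finite, then it coincides with $G_i/G_{i+1}$ and has order coprime to $|A|$, so $\pi_i$ is finite and nonempty. Hence some prime $p$ belongs to all the $\pi_i$. For this prime the Lie algebra $M/pM$ is generated in degree $1$ and is nonzero in every degree. So it is not nilpotent, a contradiction.
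\end{proof}

\end{document}
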